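\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\OO}{{\mathbb O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\bsalpha}{{\boldsymbol\alpha}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ol}{\overline}

\begin{document}

\title{\bf Cauchy transforms and Khrushchev's formula for orthogonal rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short algebraic proof of the Khrushchev formula of Nj\aa stad and Vel\'azquez for
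orthogonal rational functions. Orthogonality factors the Schur function of the modified
measure into an inverse iterate and a quotient of two Cauchy transforms. The recurrence
relation then identifies this quotient as a Nevanlinna-Pick iterate. The same computation
covers every probability measure on the unit circle or the extended real line and every
sequence of nodes. It needs no boundary values or limiting processes, and it proves the
rational Geronimus theorem along the way.
\end{abstract}

\noindent{\it AMS Mathematics Subject Classification}: 42C05.

\section{Introduction} \label{INT}

A probability measure $d\mu$ on the unit circle generates two recursions. One is the Schur
algorithm, which produces the iterates $f_n$ of its Schur function. The other is the
recurrence for its orthonormal polynomials $\varphi_n$. Geronimus \cite{Ge44} proved that
they have the same coefficients. Khrushchev \cite{Kh01} found a further link between them:
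the Schur function of $|\varphi_n|^2d\mu$ is the product of $f_n$ and the Blaschke product
$\varphi_n/\varphi_n^*$. His formula has since been approached through resolvents and
decouplings of CMV matrices (see \cite[Chapter 4]{Si05} and \cite[Section 7]{Si05b}), and
through overlapping factorizations of unitary operators \cite{CGVWW}.

When each iterate is evaluated at its own node, the Schur algorithm becomes the
Nevanlinna-Pick algorithm, and orthogonal rational functions take the place of the
polynomials. Geronimus' theorem remains true in this setting (see \cite{BGHN99,BKLO}).
Nj\aa stad and Vel\'azquez \cite[Theorem 4.4]{NV} showed that Khrushchev's formula does
too, with no restriction on the measure or on the nodes.

Their proof follows the plan of \cite{Kh01}. It constructs the Wall rational functions and,
using the rational Geronimus theorem, expresses them through the orthogonal functions of
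the first and second kind. This leads to an identity between boundary values, which settles
the case of absolutely continuous measures. Two successive approximations, supported by
continuity theorems for the iterates and the orthogonal functions, then extend the result
to measures of infinite and of finite support. The boundary identity also appears in
\cite[Theorem 2.7]{BKLO}, again by way of the Wall functions. We know of no other proof of
the rational formula.

This paper replaces that route by a direct computation with two Cauchy transforms. Its
aims are:

\begin{itemize}
\item To write the Schur function of a measure as a quotient of two integrals
(Section \ref{NP}).
\item To factor these integrals for the modified measure, and to recognize the
Nevanlinna-Pick iterates in the factors (Section \ref{CT}).
\item To deduce Khrushchev's formula, together with its other versions in \cite{NV}
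(Section \ref{KF}).
\end{itemize}

The argument consists of Lemmas \ref{QUOT} and \ref{FACT} and Proposition \ref{ITER}. The
only theorem on orthogonal rational functions that it uses is the recurrence relation. This
relation is already needed to state the formula, because it fixes the normalization. We
prove it in Section \ref{RR} so that the paper is self-contained.

Both steps of Section \ref{CT} have polynomial ancestors. The factorization adapts the
classical identity
$\int\frac{p_n(t)^2}{t-z}\,d\mu(t)=p_n(z)\int\frac{p_n(t)}{t-z}\,d\mu(t)$
for orthogonal polynomials on the real line. On the circle it corresponds to the diagonal
of Simon's formula for the CMV resolvent in terms of polynomials and Weyl solutions. The
identification of the iterates extends the inductive proof of Geronimus' theorem by
Pint\'er and Nevai \cite[Remark 8]{PN}, who also point to an earlier formula of Golinskii.
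When all nodes are at the origin, our quotient is their formula (26) with a common factor
cancelled. The contribution here is the observation that a single kernel,
$(t-\alpha_n)/(t-z)$, carries out both steps for arbitrary nodes, with no need for functions
of the second kind.

\section{Schur functions and orthogonal rational functions} \label{NP}

We keep the notation of \cite{NV} and treat together the unit disk $\D$ and the upper half
plane $\U=\{z\in\C:\im z>0\}$. After a brace, the upper line refers to $\D$ and the lower
line to $\U$. Thus
$$
\OO=\begin{cases}\D,\\ \U,\end{cases}\qquad
\partial\OO=\begin{cases}\T,\\ \R\cup\{\infty\},\end{cases}\qquad
\alpha_0=\begin{cases}0,\\ i.\end{cases}
$$
For $\alpha\in\OO$ let
$$
\zeta_\alpha(z)=z_\alpha\frac{z-\alpha}{\varpi_\alpha(z)},\qquad
\varpi_\alpha(z)=\begin{cases}1-\ol\alpha z,\\ z-\ol\alpha,\end{cases}\qquad
z_\alpha=\begin{cases}-|\alpha|/\alpha,\\ |1+\alpha^2|/(1+\alpha^2),\end{cases}
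$$
with $z_{\alpha_0}=1$. The M\"obius map $\zeta_\alpha$ sends $\OO$ onto $\D$ and
$\partial\OO$ onto $\T$. A subscript $\alpha_n$ is often shortened to $n$.

Our kernel is
$$
k_\alpha(t,z)=\frac{t-\alpha}{t-z},\qquad t\in\partial\OO,\quad z\in\OO.
$$
Values at $t=\infty$ are always understood by continuity. Since
$$
\zeta_\alpha(t)-\zeta_\alpha(z)=
z_\alpha\frac{\varpi_\alpha(\alpha)\,(t-z)}{\varpi_\alpha(t)\,\varpi_\alpha(z)}
$$
and $|\zeta_\alpha(t)|=1$, we have
\begin{equation}\label{K1}
\frac{1}{1-\zeta_\alpha(z)\ol{\zeta_\alpha(t)}}
=\frac{\varpi_\alpha(z)}{\varpi_\alpha(\alpha)}\,k_\alpha(t,z).
\end{equation}
Also, $\ol{\varpi_\alpha(t)}$ equals $(t-\alpha)/t$ on $\T$ and $t-\alpha$ on $\R$. In both
cases,
\begin{equation}\label{K2}
\ol{\left(\frac{\varpi_\alpha(t)}{\varpi_\beta(t)}\right)}=\frac{t-\alpha}{t-\beta},
\qquad t\in\partial\OO,\quad \alpha,\beta\in\OO.
\end{equation}

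\subsection{Measures, C-functions and S-functions}

The $\alpha$-C-function and the $\alpha$-S-function of a probability measure $d\nu$ on
$\partial\OO$ are
$$
F_\alpha(z;d\nu)=\int D_\alpha(t,z)\,d\nu(t),\qquad
f_\alpha(z;d\nu)=\frac{1}{\zeta_\alpha(z)}\,\frac{F_\alpha(z;d\nu)-1}{F_\alpha(z;d\nu)+1},
$$
where $z\in\OO$ and
$$
D_\alpha(t,z)=\frac{\zeta_\alpha(t)+\zeta_\alpha(z)}{\zeta_\alpha(t)-\zeta_\alpha(z)}.
$$
We have $\re F_\alpha>0$ and $F_\alpha(\alpha;d\nu)=1$. By Schwarz's lemma, $f_\alpha$ is a
Schur function, that is, analytic and bounded by $1$ in $\OO$. The subscript is omitted when
$\alpha=\alpha_0$.

In \cite{NV} the kernel is written as the right hand side of
\begin{equation}\label{DD}
D_\alpha(t,z)=\frac{D(t,z)-i\,\im D(t,\alpha)}{\re D(t,\alpha)}.
\end{equation}
The two sides agree. Indeed, for fixed $t\in\partial\OO$, both are M\"obius maps of $\OO$
onto the right half plane which send $\alpha$ to $1$ and $t$ to $\infty$, and there is only
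one such map.

\begin{lem}\label{QUOT}
For every probability measure $d\nu$ on $\partial\OO$ and all $\alpha,z\in\OO$,
$$
f_\alpha(z;d\nu)=
\frac{\int k_\alpha(t,z)\,\ol{\zeta_\alpha(t)}\,d\nu(t)}{\int k_\alpha(t,z)\,d\nu(t)},
$$
and the denominator does not vanish.
\end{lem}

\begin{proof}
With $w=\zeta_\alpha(z)\ol{\zeta_\alpha(t)}$ we have $D_\alpha+1=2/(1-w)$ and
$D_\alpha-1=2w/(1-w)$. Integrating and using (\ref{K1}),
$$
F_\alpha+1=2\frac{\varpi_\alpha(z)}{\varpi_\alpha(\alpha)}\int k_\alpha\,d\nu,\qquad
F_\alpha-1=2\frac{\varpi_\alpha(z)}{\varpi_\alpha(\alpha)}\,\zeta_\alpha(z)
\int k_\alpha\ol{\zeta_\alpha}\,d\nu.
$$
The first expression is nonzero because $\re F_\alpha>0$. Divide the second by it.
\end{proof}

\subsection{Iterates and inverse iterates}

From now on $\bsalpha=(\alpha_n)_{n\ge1}$ is any sequence in $\OO$, and $d\mu$ is any
probability measure on $\partial\OO$. Its support has $N+1$ points, where $0\le N\le\infty$.
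We write $\langle g,h\rangle=\int g\ol h\,d\mu$.

The $\bsalpha$-iterates $f_n$ and the $\bsalpha$-parameters $\gamma_n$ of $d\mu$ are defined
by the Nevanlinna-Pick algorithm
\begin{equation}\label{ALG}
f_0=f(\,\cdot\,;d\mu),\qquad \gamma_n=f_n(\alpha_{n+1}),\qquad
f_{n+1}=\frac{1}{\zeta_{n+1}}\,\frac{f_n-\gamma_n}{1-\ol\gamma_nf_n},
\end{equation}
which continues as long as $|\gamma_n|<1$.

Let $B_n=\zeta_1\cdots\zeta_n$ and $\pi_n=\varpi_1\cdots\varpi_n$, with $B_0=\pi_0=1$. The
functions $B_0,\dots,B_n$ form a basis of
$$
\cL_n=\{p/\pi_n : p \text{ a polynomial of degree at most } n\},
$$
and we set $\cL_{-1}=\{0\}$. A nonzero element of $\cL_n$ has at most $n$ zeros on
$\partial\OO$, so $\cL_n$ embeds in $L^2(d\mu)$ for $n\le N$. Orthonormalizing $(B_n)$ gives
the orthogonal rational functions $\Phi_n\in\cL_n$, $n\le N$, each determined up to a
unimodular factor. We take $\Phi_0=1$.

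On $\partial\OO$ we have $B_n\ol{B_j}=\zeta_{j+1}\cdots\zeta_n\in\cL_n$ for $j\le n$. Hence
there is a unique $\Phi_n^*\in\cL_n$ which equals $B_n\ol{\Phi_n}$ on $\partial\OO$. Put
$$
\hat\Phi_n=\ol z_n\Phi_n,\qquad b_n=\hat\Phi_n/\Phi_n^*.
$$
The functions $b_n$ are the inverse $\bsalpha$-iterates of $d\mu$.

The orthogonality will be used in the form
\begin{equation}\label{ORT}
\zeta_n\hat\Phi_n\perp\zeta_n\cL_{n-1},\qquad \Phi_n^*\perp\zeta_n\cL_{n-1}.
\end{equation}
The first relation holds because $|\zeta_n|=1$ on $\partial\OO$. The second holds because
$\langle\zeta_nB_j,\Phi_n^*\rangle=\langle\Phi_n,B_{n-1}\ol{B_j}\rangle=0$ for $j<n$.

As in \cite{NV}, the unimodular factors are fixed by the following known recurrence
\cite[Theorem 4.1.3]{BGHN99}.

\begin{prop}\label{REC}
There is a unique normalization of $(\Phi_n)$ such that, for $n<N$,
\begin{equation}\label{SZ}
\begin{aligned}
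\hat\Phi_{n+1}&=e_{n+1}\frac{\varpi_n}{\varpi_{n+1}}
\bigl(\zeta_n\hat\Phi_n-\ol\lambda_n\Phi_n^*\bigr),\\
\Phi_{n+1}^*&=e_{n+1}\frac{\varpi_n}{\varpi_{n+1}}
\bigl(\Phi_n^*-\lambda_n\zeta_n\hat\Phi_n\bigr),
\end{aligned}
\end{equation}
with $e_{n+1}>0$ and $\lambda_n\in\D$.
\end{prop}

\section{Cauchy transforms} \label{CT}

For $z\in\OO$ and $n\le N$, write $k_n$ for the function $t\mapsto k_{\alpha_n}(t,z)$, and
define
$$
u_n(z)=\langle k_n,\zeta_n\hat\Phi_n\rangle,\qquad
v_n(z)=\langle k_n,\Phi_n^*\rangle.
$$
These transforms are factors of the two integrals that Lemma \ref{QUOT} attaches to the
probability measure $|\Phi_n|^2d\mu$. This fact does not depend on the normalization of
$\Phi_n$.

\begin{lem}\label{FACT}
For $n\le N$ and $z\in\OO$,
$$
\int k_n\ol{\zeta_n}\,|\Phi_n|^2d\mu=\hat\Phi_n(z)\,u_n(z),\qquad
\int k_n\,|\Phi_n|^2d\mu=\Phi_n^*(z)\,v_n(z).
$$
In particular, $\Phi_n^*$ and $v_n$ have no zeros in $\OO$.
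\end{lem}

\begin{proof}
Let $g\in\cL_n$. Then $g(t)-g(z)=(t-z)\,q(t)/\pi_n(t)$ for a polynomial $q$ of degree less
than $n$, with $q=0$ if $n=0$. Therefore
$$
(g-g(z))\,k_n=\frac{(t-\alpha_n)\,q}{\pi_n}\in\zeta_n\cL_{n-1}.
$$
By (\ref{ORT}),
$$
\langle gk_n,\zeta_n\hat\Phi_n\rangle=g(z)\,u_n(z),\qquad
\langle gk_n,\Phi_n^*\rangle=g(z)\,v_n(z).
$$
Take $g=\hat\Phi_n$ in the first equality and $g=\Phi_n^*$ in the second, and note that
$|\hat\Phi_n|=|\Phi_n^*|=|\Phi_n|$ on $\partial\OO$. The last assertion follows because the
denominator in Lemma \ref{QUOT} does not vanish.
\end{proof}

Next we pair the recurrence with the kernel. The result is the Nevanlinna-Pick algorithm,
so the proof also gives the rational Geronimus theorem $\gamma_n=\lambda_n$.

\begin{prop}\label{ITER}
For $n\le N$ the iterate $f_n$ exists and $f_n=u_n/v_n$. Moreover, $\gamma_n=\lambda_n$ for
$n<N$.
\end{prop}

\begin{proof}
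The case $n=0$ is Lemma \ref{QUOT}. Suppose that $f_n=u_n/v_n$ and $n<N$. By (\ref{K2}),
$k_{n+1}\,\ol{(\varpi_n/\varpi_{n+1})}=k_n$. Hence the inner products of $k_{n+1}$ with the
two lines of (\ref{SZ}) give
$$
\langle k_{n+1},\hat\Phi_{n+1}\rangle=e_{n+1}(u_n-\lambda_nv_n),\qquad
v_{n+1}=e_{n+1}(v_n-\ol\lambda_nu_n).
$$
By (\ref{K1}), the function $k_{n+1}-\zeta_{n+1}(z)\,\ol{\zeta_{n+1}}\,k_{n+1}$ is constant
in $t$, so it is orthogonal to $\hat\Phi_{n+1}$. This means that
$\langle k_{n+1},\hat\Phi_{n+1}\rangle=\zeta_{n+1}(z)\,u_{n+1}(z)$. Since $v_n$ and
$v_{n+1}$ do not vanish, we may divide to get
$$
\zeta_{n+1}\,\frac{u_{n+1}}{v_{n+1}}=\frac{f_n-\lambda_n}{1-\ol\lambda_nf_n}
\qquad\text{in }\OO.
$$
At $z=\alpha_{n+1}$ the left hand side is zero, so $\gamma_n=\lambda_n\in\D$. Thus
$f_{n+1}$ exists, and comparison with (\ref{ALG}) gives $f_{n+1}=u_{n+1}/v_{n+1}$.
\end{proof}

\section{Rational Khrushchev's formula} \label{KF}

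We can now read off \cite[Theorem 4.4]{NV}.

\begin{thm}[First form]\label{MAIN}
Let $\bsalpha$ be any sequence in $\OO$ and $d\mu$ any probability measure on $\partial\OO$.
Let $(\Phi_n)$, $(f_n)$ and $(b_n)$ be the corresponding orthogonal rational functions,
iterates and inverse iterates. Then, whenever $\Phi_n$ exists,
$$
f_{\alpha_n}(z;|\Phi_n|^2d\mu)=b_n(z)f_n(z),\qquad z\in\OO.
$$
\end{thm}

\begin{proof}
By Lemma \ref{QUOT}, Lemma \ref{FACT} and Proposition \ref{ITER}, in this order,
$$
f_{\alpha_n}(z;|\Phi_n|^2d\mu)
=\frac{\int k_n\ol{\zeta_n}\,|\Phi_n|^2d\mu}{\int k_n\,|\Phi_n|^2d\mu}
=\frac{\hat\Phi_n(z)\,u_n(z)}{\Phi_n^*(z)\,v_n(z)}
=b_n(z)f_n(z).\qedhere
$$
\end{proof}

\begin{rem}
The theorem also covers every $n$ for which $f_n$ exists. Indeed, if $N<\infty$, then
$\zeta_N\cL_{N-1}$ has codimension one in $L^2(d\mu)$. By (\ref{ORT}), the unit vectors
$\zeta_N\hat\Phi_N$ and $\Phi_N^*$ are proportional in $L^2(d\mu)$. So $f_N=u_N/v_N$ is a
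unimodular constant, and the algorithm stops at $N$.
\end{rem}

The other two versions of the formula, Corollary 4.5 and Theorem 4.1 of \cite{NV}, are
consequences of the first.

\begin{cor}[Second form]
Let $a=\zeta_0(\alpha_n)$. If $a=0$, then $f(\,\cdot\,;|\Phi_n|^2d\mu)=b_nf_n$. Otherwise,
$$
f(z;|\Phi_n|^2d\mu)=-\frac{|a|}{a}\,\frac{b_n(z)f_n(z)-|a|}{1-|a|\,b_n(z)f_n(z)}.
$$
\end{cor}

\begin{proof}
If $a=0$, then $\alpha_n=\alpha_0$ and this is Theorem \ref{MAIN}. Let $a\ne0$. We have
$\zeta_n=\eta\,(\zeta_0-a)/(1-\ol a\zeta_0)$ for some $\eta\in\T$. The choice of $z_n$ makes
$\zeta_n(\alpha_0)=|a|$, so $\eta=-|a|/a$. By (\ref{K1}), $1-a\ol{\zeta_0(t)}$ is a nonzero
constant times $(t-\alpha_n)/(t-\alpha_0)$. Hence, for some constant $c\ne0$,
$$
k_n=c\,(1-a\ol{\zeta_0})\,k_0,\qquad
k_n\ol{\zeta_n}=c\,\ol\eta\,(\ol{\zeta_0}-\ol a)\,k_0.
$$
Lemma \ref{QUOT} now gives $f_{\alpha_n}=\ol\eta\,(f-\ol a)/(1-af)$ for the S-functions of
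any probability measure. Solve for $f$ and apply Theorem \ref{MAIN}.
\end{proof}

For the last version, let $dm$ be normalized Lebesgue measure on $\T$, or
$dt/\pi(1+t^2)$ on $\R$. Let $\mu'$ be the density of the absolutely continuous part of
$d\mu$ with respect to $dm$.

\begin{cor}[Weak form]
For $n\le N$ and almost every $t\in\partial\OO$,
$$
\frac{|\Phi_n(t)|^2}{\re D(t,\alpha_n)}\,\mu'(t)
=\frac{1-|f_n(t)|^2}{|1-\zeta_n(t)b_n(t)f_n(t)|^2}.
$$
\end{cor}

\begin{proof}
Theorem \ref{MAIN} gives
$$
\re F_{\alpha_n}(\,\cdot\,;|\Phi_n|^2d\mu)
=\frac{1-|\zeta_nb_nf_n|^2}{|1-\zeta_nb_nf_n|^2}\qquad\text{in }\OO.
$$
By (\ref{DD}), the left hand side is the Poisson integral of the measure
$|\Phi_n|^2d\mu/\re D(\cdot,\alpha_n)$. By Fatou's theorem, its nontangential limit is
almost everywhere the density of that measure. On the right hand side, use
$|\zeta_nb_n|=1$ on $\partial\OO$.
\end{proof}

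\section{The recurrence relation} \label{RR}

We close with a proof of Proposition \ref{REC}, by the usual dimension count for
Szeg\H{o}'s recurrence. From Section \ref{CT} it takes only the absence of zeros of
$\Phi_n^*$ in $\OO$. This was shown in Lemma \ref{FACT} without using the recurrence.

\begin{proof}[Proof of Proposition \ref{REC}]
Let $n<N$. Suppose that $\Phi_n$ has been fixed, and take any normalization of
$\Phi_{n+1}$. The function $\rho=\varpi_{n+1}/\varpi_n$ has no zeros or poles in
$\OO\cup\partial\OO$. Thus
$$
\cE=\rho\,\cL_{n+1}=\{p/(\pi_n\varpi_n):\deg p\le n+1\}
$$
embeds in $L^2(d\mu)$, has dimension $n+2$, and contains $\cL_n$ and $\zeta_n\cL_n$. By
(\ref{K2}),
\begin{equation}\label{RHO}
\ol z_n\zeta_n\,\ol\rho=\frac{t-\alpha_{n+1}}{\varpi_n}=\ol z_{n+1}\zeta_{n+1}\,\rho
\qquad\text{on }\partial\OO.
\end{equation}
Hence $\ol\rho\,\zeta_n\cL_{n-1}\subset\cL_n$, and so
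$\rho\,\hat\Phi_{n+1}\perp\zeta_n\cL_{n-1}$.

The orthogonal complement of $\zeta_n\cL_{n-1}$ in $\cE$ has dimension two. By (\ref{ORT})
it contains $\zeta_n\hat\Phi_n$ and $\Phi_n^*$. These nonzero functions are independent,
because only the first one vanishes at $\alpha_n$. Therefore, for some $c,d\in\C$,
\begin{equation}\label{CD}
\rho\,\hat\Phi_{n+1}=c\,\zeta_n\hat\Phi_n+d\,\Phi_n^*,\qquad
\rho\,\Phi_{n+1}^*=\ol c\,\Phi_n^*+\ol d\,\zeta_n\hat\Phi_n.
\end{equation}
The second identity follows from the first by conjugating on $\partial\OO$, multiplying by
$\ol z_n\zeta_nB_n$, and using (\ref{RHO}) and $\Phi_j^*=\ol z_jB_j\ol{\hat\Phi_j}$.

Evaluating (\ref{CD}) at $\alpha_n$ shows that $c\ne0$ and $b_{n+1}(\alpha_n)=d/\ol c$. The
rational function $b_{n+1}$ has no poles in $\OO$ and is unimodular on $\partial\OO$. It is
not constant, since
$$
\langle\hat\Phi_{n+1},1\rangle=0,\qquad
\langle\Phi_{n+1}^*,1\rangle=\langle B_{n+1},\Phi_{n+1}\rangle\ne0.
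$$
So $|d|<|c|$ by the maximum principle. Multiplying $\Phi_{n+1}$ by a unimodular constant
multiplies $c$ and $d$ by that constant, and exactly one choice makes $c>0$. With this
choice, (\ref{CD}) is (\ref{SZ}) with $e_{n+1}=c$ and $\lambda_n=-\ol d/c\in\D$.
\end{proof}

\end{document}
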